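\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\h}{\dot{H}^1}
\newcommand{\rt}{\mathbb{R}^3}
\newcommand{\les}{\lesssim}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Energy-critical inhomogeneous NLS]{Scattering for the focusing energy-critical inhomogeneous NLS: a maximal function approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Cho and Lee on global well-posedness and scattering below the ground state for the 3D focusing energy-critical NLS with coefficient $g(x)\sim|x|^{-b}$, $\frac43\le b<\frac32$. It uses no profile decomposition, long-time perturbation or minimal blowup solution. The virial identity shows that a scale-invariant norm of the solution is small on time average. The dispersive estimate bounds the Duhamel term by a superlinear power of backward time averages of the same norm, and a continuity argument finishes the proof. The argument works for $1\le b<\frac32$ and needs no symmetry. We also correct an exponent in the original statement.
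\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{maineq}
\left\{\begin{array}{l}
iu_t+\Delta u+g|u|^{p-1}u=0\;\;\mbox{in}\;\;\mathbb R^{1+3},\\
u(0)=\vp\in\h(\rt),
\end{array}\right.
\end{equation}
with the energy-critical power $p=5-2b$. Here $\h=\{f\in L^6:\|f\|_{\h}:=\|\nabla f\|_{L^2}<\infty\}$. Throughout, $1\le b<\frac32$, so that $2<p\le3$. The coefficient $g\in C^1(\rt\setminus\{0\})$ is not identically zero and obeys
\begin{equation}\label{scaling}
0\le g_i:=\inf|x|^bg\le g_s:=\sup|x|^bg<\infty,\qquad|\nabla g(x)|\les|x|^{-b-1}.
\end{equation}
The associated energy is
$$
E_g(f)=\frac12\|f\|_{\h}^2-\frac1{p+1}\int g|f|^{p+1}\,dx.
$$

A solution on an interval $I$ is a function $u\in C(I;\h)$ satisfying Duhamel's formula. Global well-posedness (GWP) means that a solution exists on $\mathbb R$, is unique, and depends continuously on the data on compact time intervals. A global solution scatters if $e^{-it\Delta}u(t)$ converges in $\h$ as $t\to\pm\infty$.

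For radial $g$ and $\vp$, GWP and scattering below the ground state were obtained by Cho, Hong and Lee \cite{chl} for $0<b<\frac43$, and by Cho and Lee \cite[Theorem 1.1]{cl} for $\frac43\le b<\frac32$. For $g=|x|^{-b}$, the symmetry was removed by Guzm\'an and Murphy \cite{gm} ($b=1$), Guzm\'an and Xu \cite{gx} ($b\le\frac43$), and Park \cite{park} ($b<\frac32$), who also reports independent work of Liu and Zhang. See \cite{park0,yzl} for the defocusing equation. The proofs in \cite{chl,cl,gm,gx,park} all follow Kenig and Merle \cite{km}: a stability theory and a profile decomposition produce a compact minimal counterexample, which a rigidity theorem then excludes. Our aim is to prove the theorem of Cho and Lee by working with the given solution alone.

As in \cite{chl,cl}, we impose the rigidity condition
\begin{equation}\label{rig-con}
x\cdot\nabla g(x)\ge-bg(x)\quad\mbox{for }x\ne0,
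\end{equation}
and we compare the data with the ground state $Q_b(x)=\big(1+\frac{|x|^{2-b}}{3-b}\big)^{-\frac1{2-b}}$, which solves $\Delta Q_b+|x|^{-b}Q_b^p=0$. Put
$$
\kappa=g_s^{\frac1{2-b}}.
$$

\begin{thm}\label{main}
Let $1\le b<\frac32$ and let $g$ satisfy \eqref{scaling} and \eqref{rig-con}. If $\vp\in\h$ and
\begin{equation}\label{e-cond}
\kappa E_g(\vp)<\frac{2-b}{6-2b}\|Q_b\|_{\h}^2,\qquad\kappa\|\vp\|_{\h}^2<\|Q_b\|_{\h}^2,
\end{equation}
then \eqref{maineq} is globally well-posed and its solution scatters. If $g$ and $\vp$ are radial, so are the solution and its scattering states.
\end{thm}

The hypotheses of \cite{chl,cl} take the form
\begin{equation}\label{cl-cond}
\mu(3-b-g_i)\le2-b,\qquad E_g(\vp)<E_g(Q_b),\qquad\mu\|\vp\|_{\h}^2<\|Q_b\|_{\h}^2.
\end{equation}
In \cite{chl} one has $\mu=\kappa$. The arXiv version of \cite{cl}, to which we refer, has $\mu=g_s$. This appears to be a misprint, and it matters when $g_s>1$. The next statement shows that Theorem \ref{main} contains the theorem of Cho and Lee with $\mu=\kappa$, and also with $\mu=g_s$ for every coefficient for which that version is true.

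\begin{prop}\label{compare}
Let $\frac43\le b<\frac32$ and let $g$ be radial and satisfy \eqref{scaling} and \eqref{rig-con}.
\begin{enumerate}
\item[$(1)$] If $\mu=\kappa$, or if $\mu=g_s\le1$, then \eqref{cl-cond} implies \eqref{e-cond}.
\item[$(2)$] If $\mu=g_s>1$, then either \eqref{cl-cond} implies \eqref{e-cond} for every $\vp$, or some radial $\vp$ satisfies \eqref{cl-cond} and has a solution that does not scatter. The second alternative occurs for some $g$.
\end{enumerate}
\end{prop}

The proof of Theorem \ref{main} is easiest to describe for a global solution. Let $m(t)=\sup_{r>0}r^{-1/4}\|u(t)\|_{L^4(|x|<r)}$. The virial identity gives $\frac1t\int_0^tm\to0$, and the dispersive estimate gives
$$
m(t)\les o(1)+\Big(\sup_{0\le s<t}\frac1{t-s}\int_s^tm^{p-\frac12}\Big)^{\frac23}\qquad(t\to\infty).
$$
By the first fact there is a late time at which all these backward averages are small. Since $\frac23(p-\frac12)>1$, the second fact keeps $m$ small from then on, and scattering follows from the Strichartz estimate. The same argument, restricted to small $r$, excludes finite time blowup. Unlike the compactness method, it does not give a space-time bound depending only on the energy; no such bound is asserted in \cite[Theorem 1.1]{cl}.

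The plan of combining a virial estimate with a scattering criterion is that of Dodson and Murphy \cite{dm}, who used a criterion of Tao \cite{tao1}. It was carried out for energy-subcritical inhomogeneous equations in \cite{cam,mur,cc}. Morawetz estimates at the parabolic scale and local mass conservation come from the radial defocusing theory of Bourgain \cite{bou} and Tao \cite{tao2}, and \cite{tao2} also exploits the regularity of the distant part of the Duhamel integral. Our choice of a late time is Riesz's rising sun argument \cite{riesz}; times are selected in a similar way for wave equations, for example in \cite{djkm}. The ingredient that we have not found in the literature is the scale-invariant criterion, Theorem \ref{criterion}, together with the maximal function bound behind it. No result of \cite{chl,cl} is used.

\medskip
\noindent\textbf{Notations.}

\noindent$\bullet$ We write $\|\cdot\|_r=\|\cdot\|_{L^r(\rt)}$, $L_I^qL^r=L^q(I;L^r(\rt))$, and $F(f)=g|f|^{p-1}f$. The smooth Littlewood--Paley projections are $P_N$ and $P_{\le N}$, $N\in2^{\mathbb Z}$.

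\noindent$\bullet$ Cutoffs: $B_r=\{|x|<r\}$ and $\chi_r=\chi(\cdot/r)$, where $\chi\in C_0^\infty(B_1)$, $0\le\chi\le1$, and $\chi=1$ on $B_{1/2}$. Also $B_\infty=\rt$ and $\chi_\infty=1$.

\noindent$\bullet$ Morrey seminorms: for $0<\rho\le\infty$,
$$
[f]_\rho=\sup_{0<r<\rho}r^{-\frac14}\|f\|_{L^4(B_r)}.
$$
By H\"older's inequality, $[f]_\rho\les\|f\|_{L^6(B_\rho)}$.

\noindent$\bullet$ Implicit constants may depend on $b$, on $g$, and on the bound $A$ for the $\h$ norm whenever one is assumed. They never depend on radii or frequencies.

\section{Local theory}
In this section and the next, only \eqref{scaling} is assumed on $g$.

\subsection{Preliminaries}
The inequalities of Hardy, Sobolev, Gagliardo--Nirenberg and H\"older give, for $f\in\h$,
\begin{equation}\label{gn}
\||x|^{-1}f\|_2+\|f\|_6\les\|\nabla f\|_2,\qquad\|f\|_\infty^2+\|\nabla f\|_3^2\les\|\nabla f\|_2\|\nabla f\|_6.
\end{equation}
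In particular $\|F(f)\|_{6/5}\les\||x|^{-1}f\|_2^b\|f\|_6^{p-b}\les\|f\|_{\h}^p$, and $F:\h\to L^{6/5}\subset\dot H^{-1}$ is continuous. So Duhamel's formula
$$
u(t)=e^{it\Delta}\vp+i\int_0^te^{i(t-s)\Delta}F(u(s))\,ds
$$
makes sense for $u\in C(I;\h)$. The dispersive estimate and Bernstein's inequality give
\begin{equation}\label{disp}
\|e^{it\Delta}P_Nf\|_\infty\les N^3(1+N^2|t|)^{-\frac32}\|P_Nf\|_1.
\end{equation}
By dispersion and density, $\|e^{it\Delta}f\|_6\to0$ as $t\to\infty$ for each $f\in\h$. We quote two more linear estimates.

\begin{lem}[Endpoint Strichartz estimate, {\cite[Theorems 1.2 and 10.1]{kt}}]\label{stri}
Let $t_0\in I$ and $v(t)=e^{i(t-t_0)\Delta}f+i\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds$. Then
$$
\|v\|_{L_I^\infty L^2}+\|v\|_{L_I^2L^6}\les\|f\|_2+\|G\|_{L_I^2L^{6/5}+L_I^1L^2}.
$$
The same holds with the Lorentz spaces $L^{6,2}$, $L^{6/5,2}$ in place of $L^6$, $L^{6/5}$.
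\end{lem}
When the right side is finite, applying this on subintervals shows that $e^{-it\Delta}v(t)$ is continuous in $L^2$ and has limits at the ends of $I$. Lorentz spaces will be used only for uniqueness.

\begin{lem}[Refined Sobolev inequality, \cite{gmo}]\label{refined}
For $f\in\h$,
$$
\|f\|_6\les\|f\|_{\h}^{\frac13}\Big(\sup_NN^{-\frac12}\|P_Nf\|_\infty\Big)^{\frac23}.
$$
\end{lem}

\subsection{Nonlinear estimates}
The first lemma says that, in the integrals we need, $f$ may be treated as if $|f|\le[f]_\rho|x|^{-1/2}$ on $B_\rho$.

\begin{lem}\label{weighted}
Let $f\in\h$, $0<\rho\le\infty$, and $m=[f]_\rho$. For every $R>0$,
\begin{align}
\||x|^{-b}|f|^p\|_{L^1(B_\rho\cap B_R)}&\les m^pR^{\frac12},&\||x|^{-b}|f|^{p-1}\|_{L^2(B_\rho\setminus B_R)}&\les m^{p-1}R^{-\frac12},\label{w1}\\
\||x|^{-b-1}|f|^p\|_{L^{6/5}(B_\rho)}&\les m^{p-2}\|f\|_\infty^2,&\||x|^{-b}|f|^{p-1}\|_{L^2(B_\rho)}&\les m^{p-2}\|f\|_\infty.\label{w2}
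\end{align}
\end{lem}
\begin{proof}
For $0<k\le4$ and $r>0$, H\"older's inequality gives $\int_{B_\rho\cap B_r}|f|^k\les m^kr^{3-k/2}$. Take $k=p$, $2(p-1)$, $\frac65p$ and sum over dyadic annuli, using $b+\frac p2=\frac52$. This gives \eqref{w1} and
$$
\||x|^{-b-1}|f|^p\|_{L^{6/5}(B_\rho\setminus B_R)}\les m^pR^{-1}.
$$
Since $b<\frac32$, both $\||x|^{-b-1}\|_{L^{6/5}(B_R)}$ and $\||x|^{-b}\|_{L^2(B_R)}$ are constant multiples of $R^{\frac32-b}=R^{\frac{p-2}2}$. To get \eqref{w2}, bound $|f|$ by $\|f\|_\infty$ on $B_R$, use the preceding estimates outside $B_R$, and choose $R=(m/\|f\|_\infty)^2$. (If $m=0$ or $\|f\|_\infty=\infty$, there is nothing to prove.)
\end{proof}

\begin{lem}\label{nonlinear}
Let $\|f\|_{\h}\le A$, $0<\rho\le\infty$, and $m=[f]_\rho$. Then
\begin{align}
\|\nabla(\chi_\rho F(f))\|_{6/5}&\les m^{p-2}\|\nabla f\|_6,\label{inner}\\
\|\nabla((1-\chi_\rho)F(f))\|_{6/5}&\les\rho^{-1},\label{outer}\\
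\|P_N(\chi_\rho F(f))\|_1&\les N^{-\frac12}m^{p-\frac12}.\label{besov}
\end{align}
\end{lem}
\begin{proof}
If $\zeta$ is one of $\chi_\rho$, $1-\chi_\rho$, $(1-\chi_R)\chi_\rho$, then $|\nabla\zeta|\les|x|^{-1}$, and hence
$$
|\nabla(\zeta F(f))|\les\mathbf 1_{\operatorname{supp}\zeta}\,|x|^{-b}|f|^{p-1}\big(|\nabla f|+|x|^{-1}|f|\big).
$$
By \eqref{w2}, the left side of \eqref{inner} is $\les m^{p-2}\|f\|_\infty(\|\nabla f\|_3+\|f\|_\infty)$. So \eqref{inner} follows from \eqref{gn}. By H\"older's and Hardy's inequalities, the left side of \eqref{outer} is
$$
\les\||x|^{-b}\|_{L^{3/(b-1)}(|x|\ge\rho/2)}\|f\|_6^{p-1}\|\nabla f\|_2\les\rho^{-1}.
$$
For \eqref{besov} we use Bernstein's inequality $\|P_NG\|_1\les N^{-1}\|\nabla G\|_1$, followed by Cauchy--Schwarz, Hardy's inequality and \eqref{w1}:
\begin{align*}
\|P_N(\chi_\rho F(f))\|_1&\les\|\chi_R\chi_\rho F(f)\|_1+N^{-1}\|\nabla((1-\chi_R)\chi_\rho F(f))\|_1\\
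&\les m^pR^{\frac12}+N^{-1}m^{p-1}R^{-\frac12}.
\end{align*}
We may assume $m>0$, and we choose $R=(Nm)^{-1}$.
\end{proof}

\subsection{Local well-posedness}
The arguments here are standard; compare \cite{at} for uniqueness and \cite{oz} for energy conservation. Let $\|u\|_{S(I)}=\|\nabla u\|_{L_I^\infty L^2}+\|\nabla u\|_{L_I^2L^6}$.

\begin{prop}\label{lwp}
For each $\vp\in\h$, \eqref{maineq} has a unique solution $u$ on a maximal open interval $I^*\ni0$, and $E_g(u(t))=E_g(\vp)$. On each compact $I\subset I^*$, the solution depends continuously on $\vp$, $\|u\|_{S(I)}<\infty$, and $F(u)\in L_I^2L^2$. If $T=\sup I^*$ is finite, then $u(t)$ has no limit in $\h$ as $t\to T$.
\end{prop}
\begin{proof}
\emph{Existence.} Consider the norm
$$
\|u\|_{X(I)}=\|\nabla u\|_{L_I^4L^3}+\||x|^{-b}|u|^{p-1}\|_{L_I^4L^2}^{\frac1{p-1}}+\||x|^{-b-1}|u|^p\|_{L_I^2L^{6/5}}^{\frac1p}.
$$
By \eqref{w2} and \eqref{gn}, $\|u\|_{X(I)}\les\|u\|_{S(I)}$. With $U=|u|+|v|$ we have, since $p>2$,
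$$
|\nabla(F(u)-F(v))|\les|x|^{-b}\big(|x|^{-1}U^{p-1}|u-v|+U^{p-1}|\nabla(u-v)|+U^{p-2}|u-v||\nabla v|\big).
$$
H\"older's inequality therefore gives
\begin{equation}\label{diff}
\|\nabla(F(u)-F(v))\|_{L_I^2L^{6/5}}\les(\|u\|_{X(I)}+\|v\|_{X(I)})^{p-1}\|u-v\|_{X(I)}.
\end{equation}
The time exponents in $X(I)$ are finite, so $\|e^{it\Delta}\vp\|_{X(I)}$ is small on a short interval $I$ about $0$. By Lemma \ref{stri} and \eqref{diff}, the Picard iterates stay in a small ball of $X(I)$ and converge geometrically in $S(I)$. The same interval works for nearby data, and the limit is a Lipschitz function of the data. Together with uniqueness, this gives the maximal solution, its continuous dependence, and the last assertion. Also $F(u)\in L_I^2L^2$, by \eqref{diff} and Sobolev's inequality $\|G\|_2\les\|\nabla G\|_{6/5}$.

\emph{Uniqueness.} Let $u,v$ be two solutions on a compact interval with $u(0)=v(0)$, and let $\ve>0$. Since $U$ is continuous in $L^6$, there is $L$ with $\sup_t\|(U-L)_+\|_6^{p-1}\le\ve$. Then
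$$
|F(u)-F(v)|\les(W+C_{\ve,L})|u-v|,\qquad W=|x|^{-b}(U-L)_+^{p-1}+\ve|x|^{-2},
$$
and $\sup_t\|W\|_{L^{3/2,\infty}}\les\ve$. On a subinterval $I\ni0$, the quantity $D=\|u-v\|_{L_I^\infty L^2}+\|u-v\|_{L_I^2L^{6,2}}$ is finite by Lemma \ref{stri}, because $F(u)-F(v)\in L_I^2L^{6/5}$. The same lemma and H\"older's inequality in Lorentz spaces give $D\les(\ve+C_{\ve,L}|I|)D$. So $D=0$ if $\ve$ and then $|I|$ are small, and uniqueness follows.

\emph{Energy.} Let $u_N=P_{\le N}u$ and $G_N=P_{\le N}F(u)-F(u_N)$. Since $\partial_tu_N=i(\Delta u_N+P_{\le N}F(u))$,
$$
\Big|\frac d{dt}E_g(u_N)\Big|=\Big|\re\int\overline{G_N}\,\partial_tu_N\,dx\Big|\les\|\nabla G_N\|_{6/5}\big(\|\nabla u\|_6+\|F(u)\|_2\big).
$$
On a compact $I\subset I^*$ we have $u_N\to u$ in $S(I)$, so $\nabla G_N\to0$ in $L_I^2L^{6/5}$ by \eqref{diff}. Integrate in time and let $N\to\infty$.
\end{proof}

\section{Scattering criterion}
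Let $u$ be a maximal solution, let $T=\sup I^*\in(0,\infty]$, and assume that
\begin{equation}\label{bounded}
\|u(t)\|_{\h}\le A\quad\mbox{for }0\le t<T.
\end{equation}
To each radius $R$ we attach a time interval of length $R^2$:
$$
I_R=[0,R^2)\;\;\mbox{if }T=\infty,\qquad I_R=[T-R^2,T)\;\;\mbox{if }T<\infty\mbox{ and }R^2\le T.
$$
In both cases $I_R$ increases with $R$.

\begin{thm}\label{criterion}
Assume \eqref{bounded}, and suppose that
\begin{equation}\label{mean}
\begin{aligned}
\lim_{R\to\infty}\frac1{R^2}\int_{I_R}[u(t)]_\infty\,dt&=0&&\mbox{if }T=\infty,\\
\lim_{\rho\to0}\,\sup_{0<R\le\rho}\frac1{R^2}\int_{I_R}[u(t)]_\rho\,dt&=0&&\mbox{if }T<\infty.
\end{aligned}
\end{equation}
Then $T=\infty$, and $e^{-it\Delta}u(t)$ converges in $\h$ as $t\to\infty$.
\end{thm}

We first estimate the Duhamel term and then run a continuity argument.

\subsection{Maximal function estimate}
Let $\rho=\infty$ if $T=\infty$, and let $0<\rho\le\sqrt T$ otherwise. In both cases $I_\rho$ has the form $[t_1,T)$. Put $\theta=p-\frac12>\frac32$ and
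$$
m(t)=[u(t)]_\rho,\qquad\cM(t)=\sup_{t_1\le s<t}\frac1{t-s}\int_s^tm(\tau)^\theta\,d\tau.
$$
The function $m$ is continuous, and $m\les1$. On $I_\rho$ we split
$$
u=z+w,\qquad w(t)=i\int_{t_1}^te^{i(t-s)\Delta}\chi_\rho F(u(s))\,ds.
$$

\begin{prop}\label{maximal}
Under \eqref{bounded}, $z(t)$ converges in $L^6$ as $t\to T$. Moreover,
$$
\|w(t)\|_6\les\cM(t)^{\frac23}\quad\mbox{for }t_1<t<T,
$$
with a constant independent of $\rho$.
\end{prop}
\begin{proof}
If $T=\infty$, then $z(t)=e^{it\Delta}\vp\to0$ in $L^6$. If $T<\infty$, then $z$ solves the linear equation with data $u(t_1)$ and forcing $(1-\chi_\rho)F(u)$. By \eqref{outer} and $|I_\rho|=\rho^2$,
\begin{equation}\label{ext}
\|\nabla((1-\chi_\rho)F(u))\|_{L_{I_\rho}^2L^{6/5}}\les1.
\end{equation}
So $z(t)$ converges in $\h$ by Lemma \ref{stri}. In both cases $\|z(t)\|_{\h}\les1$, and therefore $\|w(t)\|_{\h}\les1$.

By \eqref{disp} and \eqref{besov},
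$$
N^{-\frac12}\|P_Nw(t)\|_\infty\les\int_{t_1}^tk_N(t-s)m(s)^\theta\,ds,\qquad k_N(\tau)=N^2(1+N^2\tau)^{-\frac32}.
$$
The kernel $k_N$ decreases on $[0,\infty)$ and has integral $2$. It is thus a superposition of the averaging kernels $\tau^{-1}\mathbf 1_{[0,\tau]}$ with total weight $2$, and the last integral is at most $2\cM(t)$. Now apply Lemma \ref{refined}.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Let $\eta>0$ be small, depending only on $b$, $g$ and $A$.

\emph{Step 1: a good time.} Since $m^\theta\les m$, the hypothesis \eqref{mean} also holds with the integrands raised to the power $\theta$. If $T<\infty$, fix $\rho$ so small that the average of $m^\theta$ over every interval $[s,T)\subset I_\rho$ is less than $\eta^\theta$. Set
$$
\Phi(t)=\int_{t_1}^t\big(m(s)^\theta-\eta^\theta\big)\,ds.
$$
If $T=\infty$, then $\Phi(t)\to-\infty$. Thus in both cases $\lim_{t\to T}\Phi(t)<\Phi(s)$ for every $s\in[t_1,T)$.

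By Proposition \ref{maximal} there is $t_2\in(t_1,T)$ such that $[z(t)-z(t')]_\rho\le\eta$ for all $t,t'\in[t_2,T)$. Choose $t_3\in(t_2,T)$ with $\Phi(t_3)<\min_{[t_1,t_2]}\Phi$, and let $t_0$ minimize $\Phi$ on $[t_1,t_3]$. Then $t_0>t_2$, and $\Phi(t_0)\le\Phi(s)$ for $t_1\le s<t_0$. The latter says that
$$
\cM(t_0)\le\eta^\theta.
$$
By continuity of $m$, it follows that $m(t_0)\le\eta$.

\emph{Step 2: $m$ stays small.} Suppose that $m\le4\eta$ on $[t_0,t]$ for some $t<T$. Splitting the averages at $t_0$, we see that $\cM(t)\le(4\eta)^\theta$. Proposition \ref{maximal} then gives
$$
m(t)\le m(t_0)+[z(t)-z(t_0)]_\rho+[w(t)]_\rho+[w(t_0)]_\rho\le2\eta+C\eta^{\frac{2\theta}3}\le3\eta,
$$
because $\frac{2\theta}3>1$ and $\eta$ is small. By continuity, $m\le3\eta$ on all of $[t_0,T)$.

\emph{Step 3: conclusion.} Let $J=[t_0,t]$ with $t<T$. By Lemma \ref{stri}, \eqref{inner} and \eqref{ext} (which is trivial if $T=\infty$),
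$$
\|\nabla u\|_{L_J^2L^6}\les1+\|\nabla F(u)\|_{L_J^2L^{6/5}}\les1+\eta^{p-2}\|\nabla u\|_{L_J^2L^6}.
$$
The last term is finite, and it can be absorbed since $p>2$. Letting $t\to T$, we get $\nabla F(u)\in L_{[t_0,T)}^2L^{6/5}$. Hence $e^{-it\Delta}u(t)$ converges in $\h$ as $t\to T$. By Proposition \ref{lwp} this forces $T=\infty$.\qed

\section{Proof of the main results}
It remains to verify \eqref{bounded} and \eqref{mean} below the ground state.

\subsection{Variational estimates}
The sharp Hardy--Sobolev inequality \cite[Theorem 4.3]{lieb} states that
$$
\int|x|^{-b}|f|^{p+1}\,dx\le\|Q_b\|_{\h}^{1-p}\|f\|_{\h}^{p+1}\qquad(f\in\h),
$$
with equality for $f=Q_b$. Define
$$
K(f)=\frac{\kappa\|f\|_{\h}^2}{\|Q_b\|_{\h}^2},\qquad\cE(f)=\frac{\kappa E_g(f)}{\|Q_b\|_{\h}^2},\qquad h(s)=\frac s2-\frac{s^{3-b}}{6-2b}.
$$
Since $g\le\kappa^{2-b}|x|^{-b}$, H\"older's inequality gives, for $f,v\in\h$,
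\begin{equation}\label{hs}
\int g|f|^{p-1}|v|^2\,dx\le K(f)^{2-b}\|v\|_{\h}^2,\qquad\mbox{and hence}\qquad\cE(f)\ge h(K(f)).
\end{equation}
The function $h$ increases on $[0,1]$ and decreases on $[1,\infty)$. Condition \eqref{e-cond} reads $\cE(\vp)<h(1)$ and $K(\vp)<1$.

\begin{lem}[Energy trapping, cf. \cite{km,chl}]\label{trapping}
If $\cE(\vp)<h(1)$, then $K(u(t))$ stays on one side of $1$, at a distance bounded below on $I^*$. In particular, \eqref{e-cond} implies \eqref{bounded} and, for some $\delta>0$,
\begin{equation}\label{coercive}
\int\big(|\nabla v|^2-g|u(t)|^{p-1}|v|^2\big)\,dx\ge\delta\|v\|_{\h}^2\qquad(v\in\h,\;t\in I^*).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{hs} and energy conservation, $h(K(u(t)))\le\cE(\vp)<h(1)$. So the continuous function $K(u(t))$ omits a neighborhood of $1$. If $K(\vp)<1$, then $\sup_tK(u(t))<1$, and \eqref{coercive} follows from \eqref{hs}.
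\end{proof}

\subsection{Local mass and virial estimates}
In this subsection we assume the hypotheses of Theorem \ref{main}. Let $R_*=\infty$ if $T=\infty$, and $R_*=0$ if $T<\infty$.

\begin{lem}\label{mass}
Let $\omega(r)=\sup_{t\in I_r}r^{-1}\|u(t)\|_{L^2(B_r)}$. Then $\omega(r)\to0$ as $r\to R_*$.
\end{lem}
\begin{proof}
From the equation,
$$
\Big|\frac d{dt}\|\chi_ru\|_2^2\Big|=4\Big|\im\int\chi_r\bar u\,\nabla\chi_r\cdot\nabla u\,dx\Big|\les r^{-1}\|\chi_ru\|_2.
$$
Thus $t\mapsto\|\chi_ru(t)\|_2$ is Lipschitz with constant $C/r$. If $T=\infty$, let $\psi=\vp$. If $T<\infty$, let $\psi$ be a weak $\h$ limit of $u(t_n)$ for some $t_n\to T$; then $u(t_n)\to\psi$ in $L_{loc}^2$ by Rellich's theorem. In both cases, using the cutoff $\chi_{Lr}$ with $L\ge2$ and $|I_r|=r^2$, we get
$$
\omega(r)\le r^{-1}\|\psi\|_{L^2(B_{Lr})}+CL^{-1}.
$$
For fixed $L$, the first term tends to $0$ both as $r\to0$ and as $r\to\infty$. This follows by dominated convergence, since $r^{-1}\mathbf 1_{B_{Lr}}|\psi|\le L|x|^{-1}|\psi|\in L^2$. Now let $L\to\infty$.
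\end{proof}

\begin{prop}\label{virial}
We have $R^{-2}\int_{I_R}[u(t)]_R^2\,dt\to0$ as $R\to R_*$.
\end{prop}
\begin{proof}
Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\ve<1$ put $\phi(x)=\zeta(\ve\log(|x|/R))$ and $L=e^{1/\ve}$. Then $\phi=1$ on $B_R$, $\phi=0$ outside $B_{LR}$, and $|x||\nabla\phi|+|x|^2|\nabla^2\phi|\les\ve$. Let
$$
Z(x)=\phi(x)^2x,\qquad V(t)=\im\int\bar u\,Z\cdot\nabla u\,dx.
$$
For $t\in I_R\subset I_{LR}$, the Cauchy--Schwarz inequality gives $|V(t)|\les(LR)^2\omega(LR)$.

The localized virial identity reads
\begin{align*}
V'(t)&=\re\int\Big(2\sum_{j,k}\partial_jZ_k\,\partial_j\bar u\,\partial_ku+u\,\nabla\bar u\cdot\nabla\dv Z\Big)dx\\
&\qquad+\frac1{p+1}\int\big(2Z\cdot\nabla g-(p-1)g\dv Z\big)|u|^{p+1}\,dx.
\end{align*}
To justify it, compute with $P_{\le N}u$, integrate in time, and let $N\to\infty$. Since $F(u)\in L_I^2L^2$ on compact intervals, this gives the identity with the second line replaced by $-\re\int\overline{F(u)}(2Z\cdot\nabla u+u\dv Z)\,dx$. One then integrates by parts, which is allowed because $gZ\in W^{1,1}$ and $u(t)\in\h\cap L^\infty$ for almost every $t$.

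We have $\partial_jZ_k=\phi^2\delta_{jk}+O(\ve)$ and $|\nabla\dv Z|\les\ve|x|^{-1}$. By Hardy's inequality, the first line of the identity equals $2\|\nabla(\phi u)\|_2^2+O(\ve)$. By \eqref{rig-con} and $2b+3(p-1)=2(p+1)$, the second line is at least $-2\int g|u|^{p-1}|\phi u|^2\,dx-C\ve$. So \eqref{coercive} with $v=\phi u$ yields
$$
V'(t)+C\ve\ge2\delta\|\phi u(t)\|_{\h}^2\gtrsim\delta\|u(t)\|_{L^6(B_R)}^2\gtrsim\delta[u(t)]_R^2.
$$
Integrating over $I_R$, we obtain
$$
\frac\delta{R^2}\int_{I_R}[u(t)]_R^2\,dt\les L^2\omega(LR)+\ve.
$$
Let $R\to R_*$, using Lemma \ref{mass}, and then let $\ve\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Lemma \ref{trapping} gives \eqref{bounded}. Let $\rho$ be as in Section 3.1, $R\le\rho$, and $t\in I_R$. If $R\le r<\rho$, then $t\in I_r$, and by H\"older's inequality
$$
r^{-\frac14}\|u(t)\|_{L^4(B_r)}\le\big(r^{-1}\|u(t)\|_{L^2(B_r)}\big)^{\frac14}\|u(t)\|_6^{\frac34}\les\omega(r)^{\frac14}.
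$$
Therefore
$$
[u(t)]_\rho\le[u(t)]_R+C\sup_{R\le r<\rho}\omega(r)^{\frac14}\qquad(t\in I_R),
$$
where the last term is absent if $R=\rho$. Averaging over $I_R$ and using Lemma \ref{mass}, Proposition \ref{virial} and Cauchy--Schwarz, we get \eqref{mean}. By Theorem \ref{criterion}, $u$ is global and scatters forward in time. Negative times follow by considering $\bar u(-t)$. Uniqueness and continuous dependence are part of Proposition \ref{lwp}, and radial symmetry is preserved by uniqueness.\qed

\subsection{Proof of Proposition \ref{compare}}
Put $s_1=\kappa/\mu$. The conditions on $\vp$ in \eqref{cl-cond} read $\cE(\vp)<\cE(Q_b)$ and $K(\vp)<s_1$. We may assume the first inequality of \eqref{cl-cond}, which involves only $g$. With $g\ge g_i|x|^{-b}$, it gives
\begin{equation}\label{eq}
\cE(Q_b)\le\kappa\,\frac{3-b-g_i}{6-2b}\le s_1h(1).
\end{equation}
In case $(1)$ we have $s_1\le1$, because $\frac1{2-b}>1$. So \eqref{e-cond} follows.

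In case $(2)$ we have $s_1>1$. Suppose first that $\cE(Q_b)\le h(s_1)$. Then \eqref{cl-cond} and \eqref{hs} give
$$
h(K(\vp))\le\cE(\vp)<h(s_1)<h(1).
$$
Since $h\ge h(s_1)$ on $[1,s_1]$ and $K(\vp)<s_1$, we must have $K(\vp)<1$. Thus \eqref{e-cond} holds.

Suppose instead that $\cE(Q_b)>h(s_1)$. Choose $s_0\in(1,s_1)$ with $h(s_0)<\cE(Q_b)$, and let
$$
\vp_\lambda(x)=(s_0/\kappa)^{\frac12}\lambda^{-\frac12}Q_b(x/\lambda).
$$
Then $K(\vp_\lambda)=s_0$. By \eqref{rig-con}, the radial function $|x|^bg$ is nondecreasing, so it tends to $g_s$ at infinity. Hence $\cE(\vp_\lambda)\to h(s_0)$ as $\lambda\to\infty$. For large $\lambda$, therefore, $\vp_\lambda$ satisfies \eqref{cl-cond} and $\cE(\vp_\lambda)<h(1)$. By Lemma \ref{trapping}, its solution has $K(u(t))>1$ on $I^*$. If it scattered, we would have
$$
\int g|u(t)|^{p+1}\,dx\le\|F(u(t))\|_{6/5}\|u(t)\|_6\to0.
$$
This would give $\cE(\vp_\lambda)\ge\frac12>h(1)$, a contradiction.

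Finally, consider
$$
g(x)=|x|^{-b}\,\frac{(2-\frac b2)L+2|x|}{L+|x|},\qquad L>0.
$$
This coefficient satisfies \eqref{scaling} and \eqref{rig-con}, with $g_i=2-\frac b2$, $g_s=2$, and $g_s(3-b-g_i)=2-b$. As $L\to\infty$ we have $|x|^bg\to g_i$ pointwise, so $\cE(Q_b)$ tends to the upper bound $s_1h(1)$ in \eqref{eq}. Since $s_1h(1)>h(1)>h(s_1)$, the second alternative occurs for large $L$.\qed

\end{document}
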